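\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fl}{\mathrm{flat}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[Collapsing K\"ahler-Ricci flows on surfaces]{A short proof that collapsing K\"ahler-Ricci flows on surfaces are of Type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
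We give a short proof of the theorem, due to Cifarelli--Conlon--Hallgren--Zhang and to Xu--Zhang, that a collapsing finite-time singularity of the K\"ahler-Ricci flow on a compact surface is of Type I and is modeled on the cylinder or the BCCD shrinker. Orbifold points are excluded at all scales at once by a symplectic surgery on the surface itself. No structure theory for singular K\"ahler-Ricci shrinkers is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(M,J)$ be a compact connected K\"ahler surface, and let $(g_t)_{t\in[0,T)}$ be a maximal solution of the K\"ahler-Ricci flow
\[
\partial_t g_t=-\Ric(g_t)
\]
with $T<\infty$ and K\"ahler forms $\omega_t$. The singularity at time $T$ is of \emph{Type I} if
\begin{equation}\label{eq:typeI}
\sup_{t\in[0,T)}\ (T-t)\sup_M|\Rm_{g_t}|_{g_t}<\infty .
\end{equation}
As $t\nearrow T$, one of three things happens: the volume stays bounded away from zero, the diameter tends to zero, or the volume tends to zero while the diameter does not. In the first case \eqref{eq:typeI} was proved by Conlon--Hallgren--Ma \cite{CHM}. The second is the anticanonical flow on a del Pezzo surface, for which \eqref{eq:typeI} was known earlier; see the references in \cite{CCHZ}.

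This paper concerns the third case, called \emph{collapsing}. Here $M$ fibers over a curve with general fiber $\PP^1$. The regular fibers were treated in \cite{XZ1,JS}. The full result was then proved by Cifarelli--Conlon--Hallgren--Zhang \cite{CCHZ} and, independently, by Xu--Zhang \cite{XZ2}.

These two proofs follow the same plan. They first show that a tangent flow at a singular fiber, which is a priori an orbifold shrinker, is a $\PP^1$-fibration over $\C$. This uses the theory of polarized Fano fibrations \cite{SZ,HZ} and the curvature bound for orbifold tangent flows from \cite{CHM}. They next exclude orbifold points by studying the central fiber of this fibration. Since that step sees only the scale $\sqrt{T-t}$, a further blowup argument is needed to reach \eqref{eq:typeI}. It rests on the numerical value of the entropy of the BCCD shrinker in \cite{CCHZ}, and on estimates in $P^*$-parabolic neighborhoods in \cite{XZ2}.

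\subsection{Statement of the main result}

From now on the flow is assumed to be collapsing. By \cite[Theorem 1.4]{TZ}, there are a compact Riemann surface $Y$, a K\"ahler form $\omega_Y$ on $Y$, and a surjective holomorphic map $\Phi:M\to Y$ with connected fibers such that
\begin{equation}\label{eq:class}
[\omega_t]=\Phi^*[\omega_Y]+2\pi(T-t)\,c_1(M).
\end{equation}
By the \emph{cylinder} we mean the product shrinker $(\C\times\PP^1,g_{\C}+g_{FS})$. By the \emph{BCCD shrinker} we mean the shrinker on the one-point blowup of $\C\times\PP^1$ constructed in \cite{BCCD}.

\begin{maintheorem}[\cite{CCHZ,XZ2}]\label{thm:main}
In this situation the following hold.
\begin{enumerate}[(i)]
\item The flow satisfies \eqref{eq:typeI}.
\item If $\Phi(p)$ is a regular value of $\Phi$ and $t_i\nearrow T$, then a subsequence of $(M,(T-t_i)^{-1}g_{t_i},p)$ converges in the smooth pointed Cheeger-Gromov sense to the cylinder.
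\item If $\Phi(p)$ is a critical value of $\Phi$, the same holds with the BCCD shrinker as the limit.
\end{enumerate}
\end{maintheorem}

Our proof rests on the observation that the fibration need not be constructed on a blowup limit. An orbifold point in a blowup limit, at any scale, gives an almost flat shell in $M$ with cross-section $S^3/\Gamma$. We cut $M$ along the shell and glue in the minimal resolution of $\C^2/\Gamma$. The result is a closed \emph{symplectic} manifold which still contains most fibers of $\Phi$. McDuff's theorem on spheres of square zero then produces a degenerate fiber containing the exceptional curves, and an intersection count shows that no such fiber exists.

This argument is independent of the scale, so one blowup proves (i), for regular and singular fibers together. Apart from standard facts, the proof of (i) uses only Bamler's compactness theory and McDuff's theorem. It does not use polarized Fano fibrations, curvature bounds for shrinkers, the classification of symplectic fillings, or the classification of shrinkers. The last of these enters only to name the limits in (ii) and (iii), and only in the case of bounded curvature.

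\subsection{Outline of the paper}

In \S\ref{sec:prelim} we describe the fibers of $\Phi$ and state the results that we quote. In \S\ref{sec:shells} we rule out almost flat shells; the flow plays no role there. In \S\ref{sec:proof} we show by an integration by parts that a smooth shrinker with exact K\"ahler form is flat, and deduce Theorem \ref{thm:main}.

\subsection{Attribution}

The idea of studying the region cut off by the link of an orbifold point, and of playing it against the trace of an intersection matrix, comes from \cite{CHM} and is also used in \cite{CCHZ}. The count in Step 5 of Proposition \ref{prop:shell} is that of Xu--Zhang \cite[\S3]{XZ2}. They glue in the resolution as an almost complex manifold, apply $c_1^2=2\chi+3\sigma$, and use that quotient singularities are log terminal, but they take the degenerate fiber from the tangent flow. What is new here is to make the surgery symplectic and to find the fiber in the surgered manifold.

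Such uses of pseudoholomorphic spheres go back to \cite{McD}; see \cite{AH,ABEHS} for related arguments with rational blowups. Lemma \ref{lem:fiber} is a numerical version of blowing down, in the spirit of \cite{AW}. Small-scale shrinkers containing compact curves are excluded in \cite{BCCD,CCHZ,XZ2}, and our use of \eqref{eq:local} is a variant of this. Lemma \ref{lem:exact} is a computation of Duistermaat-Heckman type, whose conclusion also follows from the classification completed in \cite{LW}. The use of the area of a fiber to bound its diameter in (ii) and (iii) follows \cite{CCHZ,XZ1}.

\subsection{AI disclosure}

This paper was written by an AI system.

\section{Preliminaries and notation}\label{sec:prelim}

Homology has real coefficients unless stated otherwise. We write $b^-$ for the largest dimension of a subspace of $H_2$ on which the intersection form is negative definite. A \emph{shrinker} is a complete Riemannian manifold with a function $f$ such that $\Ric+\nabla^2f=g$.

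\subsection{The fibration}

A \emph{tube} about $y\in Y$ is a set $V=\Phi^{-1}(\DD)$, where $\DD$ is a small open coordinate disk centered at $y$ and $\overline{\DD}\setminus\{y\}$ contains no critical value. Since $H^2(\DD)=0$, equation \eqref{eq:class} gives
\begin{equation}\label{eq:local}
[\omega_t]|_V=2\pi(T-t)\,c_1(M)|_V .
\end{equation}

\begin{Lemma}\label{lem:tube}
Let $V$ be a tube about $y$. If $y$ is a regular value, then $\Phi^{-1}(y)\cong\PP^1$ and $V$ is diffeomorphic to $\DD\times\PP^1$. Otherwise $\Phi^{-1}(y)$ is the sum of two $(-1)$-curves, and $V$ is diffeomorphic to the one-point blowup of $\DD\times\PP^1$. In both cases $b_1(V)=0$, the intersection form of $V$ is negative semidefinite, and $b^-(V)\le1$.
\end{Lemma}

\begin{proof}
By \eqref{eq:local}, $K_M\cdot C\le-1$ for every curve $C$ in a fiber. By adjunction, a regular fiber is therefore rational, and so every fiber $F$ has $K_M\cdot F=-2$.

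Suppose $F=mC$ with $C$ irreducible. Then $C^2=0$, so adjunction forces $K_M\cdot C=-2$, $m=1$ and $C\cong\PP^1$. Thus $F$ is a regular fiber. Otherwise $F=C_1+C_2$ with $K_M\cdot C_j=-1$ and $C_j^2=-C_1\cdot C_2<0$. By adjunction both components are $(-1)$-curves, and contracting one of them leaves a regular fiber. Ehresmann's theorem now gives the description of $V$.
\end{proof}

The parabolic Schwarz lemma \cite[Lemma 3.7.3]{SW} provides $c>0$ such that
\begin{equation}\label{eq:schwarz}
\omega_t\ge c\,\Phi^*\omega_Y\qquad\text{for all }t\in[0,T).
\end{equation}

\subsection{Blowup limits}

Let $\NN_{x,t}(\tau)$, for $0<\tau\le t$, be the pointed Nash entropy of the flow at $(x,t)$. We need only the following properties. They hold for every Ricci flow on a closed four-manifold over a finite time interval.

\begin{Theorem}[Bamler]\label{thm:bamler}
There are $\epsilon>0$ and $\Lambda<\infty$ such that the following hold.
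\begin{enumerate}[(a)]
\item $\NN_{x,t}(\tau)$ is nonincreasing in $\tau$ and takes values in $[-\Lambda,0]$.
\item If $\NN_{x,t}(\tau)\ge-\epsilon$, then $|\Rm|(x,t)\le\epsilon^{-2}\tau^{-1}$.
\item Suppose that $t_i\to T$, $\lambda_i\to0$, and $\NN_{x_i,t_i}(\lambda_i\tau)\to W<0$ for every $\tau>0$, where $W$ is a constant. After passing to a subsequence, there is a complete connected Riemannian orbifold $(X,g)$ with isolated singularities, not isometric to $\R^4$, whose regular part $X_\reg$ carries a function $f$ with $\Ric+\nabla^2f=g$. Moreover, there are open embeddings $\psi_i:U_i\to M$, with $U_i$ exhausting $X_\reg$, such that
\[
\lambda_i^{-1}\psi_i^*g_{t_i-\lambda_i}\to g\qquad\text{in }C^\infty_{\mathrm{loc}}(X_\reg).
\]
\end{enumerate}
\end{Theorem}

Part (a) is \cite[Proposition 5.2]{Bam1} together with Perelman's entropy bound \cite{Per}, and (b) is \cite[Theorem 10.2]{Bam1}. Part (c) is the compactness theorem of \cite{Bam2} combined with \cite[Theorems 2.5, 2.10, 2.18 and 2.46]{Bam3}. The limit has entropy $W$, which is why it is not $\R^4$.

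When K\"ahler metrics converge smoothly, their complex structures are orthogonal and parallel. A subsequence of these therefore converges smoothly to a complex structure for which the limit metric is K\"ahler. We will use this without further comment.

For parts (ii) and (iii) of Theorem \ref{thm:main} we need two more results.

\begin{Theorem}[{\cite[Theorem 1.5]{Nab}; see also \cite{EMT}}]\label{thm:naber}
If \eqref{eq:typeI} holds, then for all $p\in M$ and $t_i\nearrow T$, a subsequence of $(M,(T-t_i)^{-1}g_{t_i},p)$ converges in the smooth pointed Cheeger-Gromov sense to a shrinker with bounded curvature.
\end{Theorem}

\begin{Theorem}[\cite{CDS,CCD,BCCD}]\label{thm:class}
A noncompact K\"ahler shrinker of complex dimension two with bounded curvature is flat $\C^2$, the shrinker of \cite{FIK} on $\mathcal O_{\PP^1}(-1)$, the cylinder, or the BCCD shrinker.
\end{Theorem}

\subsection{Pseudoholomorphic spheres}

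Let $(M',\omega')$ be a closed connected symplectic four-manifold. Let $J'$ be an almost complex structure \emph{tamed} by $\omega'$, meaning that $\omega'(v,J'v)>0$ for $v\ne0$, and put $K=-c_1(M',J')$. By a \emph{$J'$-sphere} we mean the image of a somewhere injective $J'$-holomorphic map $\PP^1\to M'$. We use two standard facts \cite[\S2.6]{MS}.
\begin{itemize}
\item Distinct $J'$-spheres have nonnegative intersection number, which is positive if they meet.
\item For a $J'$-sphere $C$, the integer $C^2+K\cdot C$ is even and at least $-2$, with equality if $C$ is embedded.
\end{itemize}

\begin{Theorem}[{McDuff \cite{McD}; see also \cite{Wen}}]\label{thm:mcduff}
Let $F\subset M'$ be an embedded $J'$-sphere with $F^2=0$. Then every point of $M'$ lies on a connected union of distinct $J'$-spheres $C_1,\dots,C_n$ such that $[F]=\sum_jm_j[C_j]$ for some positive integers $m_j$.
\end{Theorem}

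No genericity of $J'$ is needed, for the following reason. By positivity of intersections, $F$ is the only stable curve in its class through a given point of $F$. It is regular by \cite[Lemma 3.3.3]{MS}. So the genus zero Gromov-Witten invariant of $[F]$ with one point constraint equals $1$, and the statement follows from Gromov compactness.

\section{Almost flat shells}\label{sec:shells}

\subsection{A numerical lemma}

The following lemma bounds the canonical degree of the reduced curve underlying a degenerate fiber.

\begin{Lemma}\label{lem:fiber}
Let $K,C_1,\dots,C_n$ be vectors in a real vector space with a symmetric bilinear form, such that all $C_j\cdot C_k$ and $K\cdot C_j$ are integers. Let $F=\sum m_jC_j$ with positive integers $m_j$. Assume that
\begin{enumerate}[(a)]
\item $C_j\cdot C_k\ge0$ for $j\ne k$, and the graph joining $j$ to $k$ when $C_j\cdot C_k>0$ is connected;
\item $C_j^2+K\cdot C_j$ is even and at least $-2$ for all $j$;
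\item $F\cdot C_j=0$ for all $j$, and $K\cdot F=-2$.
\end{enumerate}
Then any $n-1$ of the $C_j$ span a negative definite subspace of dimension $n-1$. Moreover, $D=\sum C_j$ satisfies
\[
D^2+K\cdot D=-2,\qquad K\cdot D\le\max\{n-4,-2\}.
\]
\end{Lemma}

\begin{proof}
By (c), for all $x\in\R^n$,
\[
\Big(\sum_jx_jm_jC_j\Big)^2=-\sum_{j<k}m_jm_k\,(C_j\cdot C_k)\,(x_j-x_k)^2 .
\]
By (a) this is negative unless all $x_j$ are equal, which proves the first claim. Next, (a) and (b) give
\begin{equation}\label{eq:genus}
D^2+K\cdot D\ \ge\ -2n+2\sum_{j<k}C_j\cdot C_k\ \ge\ -2 .
\end{equation}

We prove the remaining claims by induction on $n$. If $n=1$, then $C_1^2=0$, and $K\cdot C_1=-2/m_1$ is even, so it equals $-2$.

Let $n\ge2$, so that $C_j^2<0$ for all $j$. Since $K\cdot F<0$, we may assume $K\cdot C_n<0$. Then (b) forces $C_n^2=K\cdot C_n=-1$. For $j<n$ put
\[
c_j=C_j\cdot C_n,\qquad C_j'=C_j+c_jC_n,\qquad K'=K-C_n .
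\]
We have
\[
C_j'\cdot C_k'=C_j\cdot C_k+c_jc_k,\qquad K'\cdot C_j'=K\cdot C_j-c_j,\qquad F=\sum_{j<n}m_jC_j',
\]
where the last identity comes from $F\cdot C_n=0$. Hence $K',C_1',\dots,C_{n-1}'$ again satisfy (a)--(c). With $s=\sum_{j<n}c_j$, their sum $D'=\sum_{j<n}C_j'=D+(s-1)C_n$ satisfies
\[
K\cdot D=K'\cdot D'+s-1,\qquad D'^2+K'\cdot D'=D^2+K\cdot D+(s-1)(s-2).
\]
By induction $D'^2+K'\cdot D'=-2$. Comparing with \eqref{eq:genus}, we get $D^2+K\cdot D=-2$ and $s\in\{1,2\}$. If $n=2$, equality in \eqref{eq:genus} gives $s=1$, so $K\cdot D\le-2$. If $n\ge3$, then $K\cdot D\le(n-5)+1$.
\end{proof}

\subsection{The surgery}

Let $\Gamma\subset U(2)$ be a nontrivial finite group acting freely on $S^3$. Write $r$ for the distance to the vertex of $\C^2/\Gamma$, and $(\omega_\fl,J_\fl)$ for the flat K\"ahler structure. Let $A$ be the shell $\{1\le r\le4\}\subset\C^2/\Gamma$.

\begin{Proposition}\label{prop:shell}
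Let $V=\Phi^{-1}(\DD)$ be a tube. There is no sequence of K\"ahler forms $\omega_i$ on $(M,J)$ and embeddings $\varphi_i:A\to V$ such that $\varphi_i^*\omega_i\to\omega_\fl$ and $\varphi_i^*J\to J_\fl$ smoothly on $A$.
\end{Proposition}

We will repeatedly cut an oriented four-manifold into two pieces along a copy of $S^3/\Gamma$. Since $H_1(S^3/\Gamma)=H_2(S^3/\Gamma)=0$, the Mayer-Vietoris sequence splits $H_1$ and $H_2$ as the direct sums of those of the pieces, and the splitting of $H_2$ is orthogonal. On a compact piece the intersection form is nondegenerate by Poincar\'e-Lefschetz duality, so classes in $H^2$ have well-defined squares. On a closed manifold, the square of a class is the sum of the squares of its two restrictions.

\begin{proof}[Proof of Proposition \ref{prop:shell}]
Suppose that such a sequence exists.

\smallskip
\noindent\emph{Step 1: The resolution.}
Let $B'$ be the region $\{r\le2\}$ in the minimal resolution of $\C^2/\Gamma$. We recall some standard facts \cite[Chapters 4 and 5]{KM}. The region $B'$ retracts onto the exceptional set. This is a connected tree of smooth rational curves $E_1,\dots,E_\ell$, with $\ell\ge1$ and negative definite intersection matrix. By minimality $K_{B'}\cdot E_j\ge0$. As quotient singularities are log terminal, $K_{B'}$ is numerically equivalent to $-\sum a_jE_j$ with $0\le a_j<1$. In particular
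\begin{equation}\label{eq:discrepancy}
-c_1(B')^2=\sum_{j=1}^{\ell}a_j\,K_{B'}\cdot E_j .
\end{equation}

There is a symplectic form on $B'$ which tames its complex structure and equals $\omega_\fl$ on $\{r\ge1\}$. To construct it, take any K\"ahler form on the resolution, which is quasiprojective. It is exact on $\{r>0\}$. Cutting off a primitive gives a closed form $\eta$ which is K\"ahler on $\{r\le\frac12\}$ and vanishes on $\{r\ge1\}$. Let $h$ be a smooth convex function which is constant near $0$ and satisfies $h(s)=s$ for $s\ge\frac14$. The form $\frac{\sqrt{-1}}{2}\partial\bar\partial\,h(r^2)$ is smooth and semipositive on $B'$, and equals $\omega_\fl$ on $\{r\ge\frac12\}$. Adding a small positive multiple of $\eta$ gives the required form.

\smallskip
\noindent\emph{Step 2: Gluing.}
Since $H^2(A)=0$, we can write $\varphi_i^*\omega_i-\omega_\fl=d\beta_i$ with $\beta_i\to0$ smoothly; this follows from the radial homotopy formula and Hodge theory on $S^3/\Gamma$. Let $\zeta$ be a cutoff function on $A$, equal to $0$ near $\{r\le2\}$ and to $1$ near $\{r\ge3\}$. Retract the endomorphism $(1-\zeta)J_\fl+\zeta\varphi_i^*J$ pointwise onto the manifold of linear complex structures, and call the result $J_i$. The pairs
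\[
\big(\omega_\fl+d(\zeta\beta_i),\,J_i\big)
\]
converge uniformly to $(\omega_\fl,J_\fl)$. They equal $(\omega_\fl,J_\fl)$ near $\{r\le2\}$ and $\varphi_i^*(\omega_i,J)$ near $\{r\ge3\}$. Fix $i$ so large that the form tames $J_i$, and that $J_i$ is homotopic to $\varphi_i^*J$ relative to $\{r\ge3\}$.

The hypersurface $\Sigma=\varphi_i(\{r=2\})$ separates $V$ into two components, because $b_1(V)=0$. The end of $V$ is connected, so one of these components has compact closure in $V$. Hence $\Sigma$ divides $M$ into two compact connected pieces, one of which lies in $V$. Let $N$ be the piece containing $\varphi_i(\{r\ge2\})$, let $B$ be the other, and set
\[
M'=B'\cup_{\varphi_i}N .
\]
The structures on $B'$, $A$ and $M$ fit together to give a symplectic form $\omega'$ on $M'$ and a tamed almost complex structure $J'$. By construction $J'$ is the given complex structure on $B'$, it is homotopic to $J$ on $N$, and it equals $J$ on $N\setminus\varphi_i(A)$. Put $K=-c_1(M',J')$.

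\smallskip
\noindent\emph{Step 3: The piece that was removed.}
By Lemma \ref{lem:tube} and the remarks preceding this proof, the piece lying in $V$ has $b_1=0$ and negative definite intersection form. This piece cannot be $N$, since $M'$ would then be negative definite, whereas $[\omega']^2>0$. So $B\subset V$.

Put $b=b_2(B)$. As $\Sigma$ is connected and $b_1(B)=0$, we have $H_3(B)\cong H^1(B,\Sigma)=0$. The Euler characteristics and signatures of the two fillings are therefore
\[
\chi(B)=1+b,\quad\sigma(B)=-b,\qquad\chi(B')=1+\ell,\quad\sigma(B')=-\ell .
\]
Apply the identity $c_1^2=2\chi+3\sigma$ to the closed almost complex manifolds $M$ and $M'$, and subtract. The contributions of $N$ cancel, leaving
\[
c_1(B)^2-c_1(B')^2=2(b-\ell)+3(\ell-b)=\ell-b .
\]
Since $c_1(B)^2\le0$, equation \eqref{eq:discrepancy} yields
\begin{equation}\label{eq:lower}
\sum_{j=1}^{\ell}a_j\,K\cdot E_j\ \ge\ \ell-b .
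\end{equation}
Also, the open subset $V'=B'\cup(V\cap N)$ of $M'$ satisfies
\begin{equation}\label{eq:index}
b^-(V')=b^-(V)-b+\ell\ \le\ 1-b+\ell .
\end{equation}

\smallskip
\noindent\emph{Step 4: A degenerate fiber.}
The boundary of $V'$ is the union of the fibers of $\Phi$ over $\partial\DD$. These are homologous embedded $J'$-spheres of square zero. Their class $F$ satisfies $K\cdot F=-2$ and $F\cdot E_j=0$. Apply Theorem \ref{thm:mcduff} at a point of $E_1$. It gives $F=\sum_{j=1}^nm_jC_j$, where $S=\bigcup C_j$ is connected and meets $E_1$.

Let $G$ be any fiber over $\partial\DD$. The numbers $G\cdot C_j$ are nonnegative and $\sum m_j\,G\cdot C_j=0$, so they all vanish. Each $C_j$ is thus equal to $G$ or disjoint from it. As $S$ is connected and meets $E_1$, it is disjoint from $G$. We conclude that $F\cdot C_j=0$ for all $j$, and that $S\subset V'$.

If some $E_k$ met $S$ without being one of the $C_j$, we would have $F\cdot E_k>0$, which is false. The exceptional set is connected, so every $E_k$ is one of the $C_j$. Number the spheres so that $C_j=E_j$ for $j\le\ell$. Since $F\cdot E_1=0$ and $E_1^2<0$, we have $n\ge2$.

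\smallskip
\noindent\emph{Step 5: The count.}
The classes $K,C_1,\dots,C_n$ satisfy the hypotheses of Lemma \ref{lem:fiber}. Its first claim gives $n-1\le b^-(V')$, so by \eqref{eq:index},
\begin{equation}\label{eq:n}
n\le\ell+2-b .
\end{equation}
It also gives $C_j^2<0$, so that $K\cdot C_j\ge-1$ for all $j$. Its last claim and \eqref{eq:n} now imply
\[
\sum_{j=1}^{\ell}K\cdot E_j\ =\ \sum_{j=1}^{n}K\cdot C_j-\sum_{j>\ell}K\cdot C_j\ \le\ (n-4)+(n-\ell)\ \le\ \ell-2b .
\]
Subtracting \eqref{eq:lower}, we obtain
\[
\sum_{j=1}^{\ell}(1-a_j)\,K\cdot E_j\ \le\ -b .
\]
Since $a_j<1$ and $K\cdot E_j\ge0$, this forces $b=0$ and $K\cdot E_j=0$ for all $j$. Then \eqref{eq:lower} says $\ell\le0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to deal with smooth blowup limits, for which we use the following lemma.

\begin{Lemma}\label{lem:exact}
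Let $(X,g,J,f)$ be a smooth K\"ahler shrinker of complex dimension two. If its K\"ahler form $\omega$ is exact, then $(X,g)$ is isometric to $\R^4$.
\end{Lemma}

\begin{proof}
Normalize $f$ so that $R+|\nabla f|^2=2f$, where $R$ is the scalar curvature. On any shrinker, $R\ge0$ \cite{Chen}, and $R$ vanishes at a point only if the shrinker is Euclidean \cite{PRS}. Moreover, $f$ is proper and $(1+f)e^{-f}$ is integrable \cite{CZ}. Let $x_0$ be a minimum point of $f$. Since $R(x_0)=2f(x_0)$, it suffices to show that $f(x_0)=0$.

The Hessian $\nabla^2f=g-\Ric$ is $J$-invariant, so $\xi=J\nabla f$ is a Killing field. It satisfies $\iota_\xi\omega=-df$. Its flow fixes $x_0$, so the closure of this flow in the isometry group is a compact torus preserving $\omega$. By averaging, choose an invariant one-form $\alpha$ with $d\alpha=\omega$. Then
\[
0=\mathcal L_\xi\alpha=d\big(\alpha(\xi)-f\big),\qquad\text{so}\qquad\alpha(\xi)=f-f(x_0).
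\]
Contracting the identity $\alpha\wedge\omega^2=0$ with $\xi$ gives $df\wedge\alpha\wedge\omega=\frac12\alpha(\xi)\,\omega^2$. Hence, for every smooth function $u$ on $\R$,
\begin{align*}
d\big(u(f)\,\alpha\wedge\omega\big)&=\Big(u(f)+\tfrac12\big(f-f(x_0)\big)u'(f)\Big)\,\omega^2,\\
\operatorname{div}\big(u(f)\nabla f\big)&=(4-R)\,u(f)+(2f-R)\,u'(f).
\end{align*}
If $u$ has compact support, both right-hand sides integrate to zero over $X$. Since $0\le R\le2f$, dominated convergence extends this to $u(s)=e^{-s}$. We obtain
\[
\int_X\big(2-f+f(x_0)\big)e^{-f}\omega^2=0,\qquad\int_X(2-f)\,e^{-f}\omega^2=0 .
\]
Therefore $f(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Suppose that $(T-t_i)|\Rm|(x_i,t_i)\to\infty$ for some $(x_i,t_i)$. Then $t_i\to T$. Put $\tau_i=2\epsilon^{-2}/|\Rm|(x_i,t_i)$, so that $\tau_i/(T-t_i)\to0$. By Theorem \ref{thm:bamler}(b), $\NN_{x_i,t_i}(\tau_i)<-\epsilon$.

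Choose integers $k_i\to\infty$ with $k_i^{2k_i}\tau_i\le T-t_i$. By Theorem \ref{thm:bamler}(a), the function $\NN_{x_i,t_i}$ drops by at most $\Lambda/k_i$ on one of the intervals
\[
[\,k_i^{2j}\tau_i,\ k_i^{2j+2}\tau_i\,],\qquad0\le j<k_i .
\]
Let $\lambda_i$ be the geometric mean of the endpoints of this interval, and put $s_i=t_i-\lambda_i$. Then
\begin{equation}\label{eq:scale}
(T-s_i)/\lambda_i\ge k_i\to\infty .
\end{equation}
Along a subsequence, $\NN_{x_i,t_i}(\lambda_i\tau)$ converges for every $\tau>0$ to one constant $W\le-\epsilon$. Let $(X,g,f)$ and $\psi_i$ be given by Theorem \ref{thm:bamler}(c).

The manifold $X_\reg$ is connected. So by \eqref{eq:schwarz}, the set $\Phi(\psi_i(L))$ has diameter $O(\sqrt{\lambda_i})$ for each compact $L\subset X_\reg$. After passing to a subsequence, there is therefore a tube $V$ which contains $\psi_i(L)$ for each such $L$ and all large $i$.

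Suppose that $X$ has a singular point. Its tangent cone is $\R^4/\Gamma$, with $\Gamma\subset O(4)$ nontrivial and acting freely on $S^3$. Small annuli about this point converge smoothly, after rescaling, to the flat shell $A=\{1\le r\le4\}\subset\R^4/\Gamma$. A diagonal argument gives embeddings $\varphi_i:A\to V$ and constants $Q_i>0$ such that $Q_i\varphi_i^*g_{s_i}$ converges smoothly to the flat metric, along a subsequence. We may also assume that $\varphi_i^*J$ converges to a parallel orthogonal complex structure on $A$. Its lift to the shell in $\R^4$ is constant and commutes with $\Gamma$. Thus $\Gamma\subset U(2)$ in suitable orthonormal coordinates, and the forms $Q_i\omega_{s_i}$ contradict Proposition \ref{prop:shell}.

Hence $X$ is smooth, and it is a K\"ahler shrinker with K\"ahler form $\omega=\lim\lambda_i^{-1}\psi_i^*\omega_{s_i}$. If $Z$ is an integral two-cycle in $X$, then \eqref{eq:local} gives
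\[
\int_Z\omega=\lim_{i\to\infty}2\pi\,\frac{T-s_i}{\lambda_i}\,\big\langle c_1(M),\psi_i(Z)\big\rangle .
\]
The pairings on the right are integers and the limit is finite. By \eqref{eq:scale}, they vanish for large $i$. So $\omega$ is exact, and $X$ is isometric to $\R^4$ by Lemma \ref{lem:exact}. This contradicts Theorem \ref{thm:bamler}(c), and proves (i).

\smallskip
(ii), (iii) Put $\widehat g_i=(T-t_i)^{-1}g_{t_i}$. By (i) and Theorem \ref{thm:naber}, a subsequence of $(M,\widehat g_i,p)$ converges to a K\"ahler shrinker $(X,g,p_\infty)$ with bounded curvature. Let $\omega$ be its K\"ahler form, and let $\psi_i$ be embeddings realizing the convergence, with $\psi_i(p_\infty)=p$. By \eqref{eq:schwarz} the diameter of $(M,\widehat g_i)$ tends to infinity, so $X$ is noncompact. It is thus one of the four shrinkers in Theorem \ref{thm:class}. We tell these apart by their intersection forms.

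Let $F$ be the fiber through $p$. It is connected, and its $\widehat g_i$-area is $4\pi$ by \eqref{eq:local}. The metrics $\widehat g_i$ have uniformly bounded curvature by (i), and injectivity radius uniformly bounded below by Perelman's noncollapsing theorem \cite{Per}. The components of $F$ are minimal surfaces. By the monotonicity formula, $F$ therefore has a definite amount of area in each unit ball centered on $F$. It follows that the $\widehat g_i$-diameter of $F$ is bounded independently of $i$.

So for large $i$, the cycle $\psi_i^{-1}(F)$ is defined and lies in a fixed compact subset of $X$. It has self-intersection zero. It is nonzero in $H_2(X)$, since the integral of $\omega$ over it tends to $4\pi$. Neither $\C^2$ nor $\mathcal O_{\PP^1}(-1)$ has such a class, so $X$ is the cylinder or the BCCD shrinker.

If $\Phi(p)$ is a critical value, then by Lemma \ref{lem:tube} a component of $\psi_i^{-1}(F)$ has self-intersection $-1$. The intersection form of the cylinder vanishes, so $X$ is the BCCD shrinker.

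If $\Phi(p)$ is a regular value, let $V$ be a tube about it. By Lemma \ref{lem:tube}, the intersection form of $V$ vanishes. By \eqref{eq:schwarz}, $\psi_i$ maps any given compact subset of $X$ into $V$ for large $i$. So $X$ contains no $(-1)$-curve, and it is the cylinder.
\end{proof}

\end{document}
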